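# The sharp stability constant of the logarithmic Sobolev inequality is the same in all dimensions N ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q_N$ be the sharp $L^2$-stability constant of the logarithmic Sobolev inequality on $\mathbb R^N$. Dovetta and Serra proved that $Q_N$ is attained and that $Q_N<2\pi\log 2$. They left open whether $Q_N$ depends on $N$. We prove that every optimizer is a function of at most two variables times a Gaussian, so that $Q_N=Q_2$ for all $N\ge2$. We also prove that $\pi\log2<Q_N<1.146\,\pi$ for every $N\ge 1$, and that optimizers have Gaussian decay.

## 1. Introduction

All functions are real valued. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R^N)$. The logarithmic Sobolev inequality [G] states that
$$
\delta[u]:=\int|\nabla u|^2-\pi\int u^2\log\frac{u^2}{\|u\|^2}-N\pi\|u\|^2\ \ge 0,\qquad u\in H^1(\mathbb R^N).
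$$
Equality holds exactly on $\mathcal M=\{ae^{-\frac\pi2|x-b|^2}:a\in\mathbb R,\ b\in\mathbb R^N\}$, by Carlen [C]. The sharp stability constant is
$$
Q_N:=\inf_{u\in H^1(\mathbb R^N)\setminus\mathcal M}\frac{\delta[u]}{\operatorname{dist}_{L^2}(u,\mathcal M)^2}.
$$
An *optimizer* is a function attaining this infimum.

### Known results

Dolbeault, Esteban, Figalli, Frank and Loss [DEFFL] proved that $Q_N\ge\pi\beta/2$, with a computable $\beta>0$ independent of $N$. Their constant is a local stability constant multiplied by the size of a small neighbourhood of the extremals, and it lies below $\pi/2$.

Adapting König's work [K] on the Sobolev inequality, Dovetta and Serra proved the following.

**Theorem A** ([DS, Theorems 1.1, 1.2 and Section 5]). *For every $N\geq 1$ one has $Q_N<2\pi\log 2$, and an optimizer exists. Every optimizer satisfies $|u(x)|\le Ce^{-|x|}$ for some $C$.*

To my knowledge these are the best results on $Q_N$ to date. The dependence of $Q_N$ on $N$ is stated as an open question in [DS]. Later work treats attainment for other inequalities: Beckner's conformal inequality [CW] and the one-dimensional fractional Sobolev inequality [PWW].

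### New results

**Theorem 1.**

**(a)** *$Q_N=Q_2$ for every $N\ge2$. Up to rigid motions, the optimizers on $\mathbb R^N$ are exactly the functions*
$$
U(x_1,x_2)\,e^{-\frac\pi2(x_3^2+\dots+x_N^2)},
$$
*where $U$ is an optimizer on $\mathbb R^2$. In particular, the best dimension-free constant $\inf_NQ_N$ is attained in the plane.*

**(b)** *For every $N\ge1$,*
$$
\pi\log2<Q_N<1.146\,\pi .
$$

**(c)** *Either $Q_2=Q_1$, or $0.94\,\pi<Q_2<Q_1$.*

**(d)** *Every optimizer satisfies $|u(x)|\le Ce^{-\frac\pi2|x|^2+C|x|}$ for some $C$.*

For comparison, $\log 2=0.693\ldots$ and $2\log2=1.386\ldots$. The theorem does not decide whether $Q_1=Q_2$.

The substitution $u=e^{-\frac\pi2|x|^2}v$ transfers these statements to the Gaussian formulation, as in [DS]. The lower bound also gives the following inequality.

**Corollary 2.** *Let $\gamma_b$ be the Gaussian measure on $\mathbb R^N$ with mean $b$ and identity covariance. Let $\mu=f\gamma_0$ be a probability measure with $\sqrt f\in H^1(\gamma_0)$. Then*
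$$
\frac12\int\frac{|\nabla f|^2}{f}\,d\gamma_0-\int f\log f\,d\gamma_0\ \ge\ (\log 2)\,\inf_b\,\sup_{E}|\mu(E)-\gamma_b(E)|^2 .
$$

### Method

Given an optimizer $u$, consider the space $V$ spanned by $u$ and its images under the $N$ annihilation operators. Then $\dim V-1$ is the number of directions in which $u$ does not split off a Gaussian factor.

The main observation is an exact identity (Proposition 5). It shows that the Schrödinger form with potential $-\log u^2$, suitably normalized, is at most $Q_N/\pi$ on the unit sphere of $V$. We then prove dimension-free lower bounds for the second, third and fourth eigenvalues of every such form (Proposition 7). The bound on the second eigenvalue gives $Q_N>\pi\log2$. The bound on the fourth exceeds our upper bound for $Q_N/\pi$, which forces $\dim V\le3$.

Several ingredients adapt known ideas:

- The two-Gaussian trial functions and the Euler–Lagrange equation come from [DS].
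- Bounding the *first* eigenvalue by the logarithmic Sobolev and Gibbs inequalities is classical; see [F].
- For higher eigenvalues we use Krahn–Szegő nodal splitting, a Hersch-type topological normalization, a form of IMS localization, and polynomial bounds as in the theory of spherical designs [DGS].

We use Theorem A and the fact that $Q_N>0$.

## 2. Normalization

The unitary map $u\mapsto\pi^{-N/4}u(\cdot/\sqrt\pi)$ turns $\delta/\pi$ into
$$
D[u]=\int|\nabla u|^2-\int u^2\log u^2+\|u\|^2\log\|u\|^2-c_N\|u\|^2\ \geq 0,\qquad c_N=N\left(1+\tfrac12\log\pi\right).
\tag{1}
$$
It turns $\mathcal M$ into the set of multiples of the unit vectors $g_b(x)=\pi^{-N/4}e^{-|x-b|^2/2}$. We use this normalization from now on. Thus
$$
q_N:=\frac{Q_N}\pi=\inf_{u\notin\mathcal M}\frac{D[u]}{\|u\|^2-m(u)},\qquad m(u):=\sup_b\,\langle u,g_b\rangle^2 .
$$
Multiplying $u$ by a normalized Gaussian $g_b$ in additional variables changes none of $D[u]$, $\|u\|$ and $m(u)$. Hence
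$$
q_1\ge q_2\ge q_3\ge\cdots. \tag{2}
$$

For $j=1,2$ let $\Sigma^j=\{z\in H^j(\mathbb R^N):|x|^jz\in L^2\}$. We use three standard facts.

- $C_c^\infty$ is dense in $\Sigma^j$.
- $z^2\log z^2\in L^1$ for $z\in\Sigma^1$.
- The operators $x_i$ and $\partial_i$ map $\Sigma^2$ continuously into $\Sigma^1$. This follows from $\int|x|^2|\nabla z|^2=N\int z^2-\int|x|^2z\Delta z$.

## 3. The upper bound

**Proposition 3.** $q_1<1.146$.

*Proof.* Put $a=\sqrt2$, $\tau=\langle g_a,g_{-a}\rangle=e^{-2}$ and $\theta=\sqrt{4/5}$. Define the unit vectors
$$
u_0=\frac{g_a+g_{-a}}{\sqrt{2+2\tau}},\qquad u(x)=\theta^{1/2}u_0(\theta x).
$$
We need two tail probabilities of a standard normal variable $Z$:
$$
p_1=\int_a^\infty g_0^2=\mathbb P(Z>2)=0.0227501\ldots,\qquad p_2=\int_{2a}^\infty g_0^2=\mathbb P(Z>4)=3.1671\ldots\times10^{-5}.
$$

*The deficit.* Gaussian integration gives
$$
\int (u_0')^2=\frac12-\frac{2\tau}{1+\tau},\qquad \int x^2u_0^2=\frac12+\frac2{1+\tau},\qquad \int|x|u_0^2=\frac{a(1-2p_1)+2\tau/\sqrt\pi}{1+\tau}.
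$$
Therefore
$$
\int(|x|-a)^2u_0^2=\frac12+\frac{2\tau+8p_1-4\tau\sqrt{2/\pi}}{1+\tau}.
$$
With $t=e^{-2a|x|}\in(0,1]$, we have
$$
-\log u_0^2=\log(2+2\tau)+\tfrac12\log\pi+(|x|-a)^2-2\log(1+t).
$$
By the alternating series estimate,
$$
(1+t)^2\log(1+t)=t+\tfrac32t^2+\sum_{j\ge3}\frac{2(-1)^{j+1}t^j}{j(j-1)(j-2)}\ \ge\ t+\tfrac32t^2+\tfrac14t^3 .
$$
For $x>0$ we have $g_a^2t=\tau g_0^2$, $g_a^2t^2=g_{-a}^2$ and $g_a^2t^3=e^6g_{-2a}^2$. Hence
$$
2\int u_0^2\log(1+t)=\frac2{1+\tau}\int_0^\infty g_a^2(1+t)^2\log(1+t)\,dx\ \ge\ \frac{\tau+3p_1+\frac12e^6p_2}{1+\tau}.
$$
Combining these formulas,
$$
-\int u_0^2\log u_0^2-\frac{1+\log\pi}2\le\log(2+2\tau)+\frac{\tau+5p_1-4\tau\sqrt{2/\pi}-\frac12e^6p_2}{1+\tau}.
$$
The right side equals $0.82007\ldots-0.16667\ldots<0.65341$. The dilation multiplies the kinetic energy by $\theta^2$ and adds $-\log\theta$ to $-\int u_0^2\log u_0^2$. So
$$
D[u]<\tfrac45\cdot0.26160+\tfrac12\log\tfrac54+0.65341-\tfrac12<0.4743 .
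$$

*The distance.* With $z=a\theta b/(1+\theta^2)$, Gaussian integration gives
$$
\langle u,g_b\rangle^2=\frac{8\sqrt5\,e^{-10/9}}{9(1+\tau)}\;e^{-9z^2/10}\cosh^2z .
$$
The prefactor is $0.57631\ldots$.

For $z>0$ we have $\frac{\tanh z}{z}\le\frac{15+z^2}{15+6z^2}$, because
$$
z(15+z^2)\cosh z-(15+6z^2)\sinh z=\sum_{j\text{ odd}}\frac{(j-1)(j-3)(j-5)}{j!}z^j\ge0 .
$$
Hence the derivative of $y\mapsto2\log\cosh\sqrt y-\frac9{10}y$ is at most $\frac{15+y}{15+6y}-\frac9{10}$, which is positive only for $y<\frac{15}{44}$. It follows that
$$
2\log\cosh z-\tfrac9{10}z^2\le\int_0^{15/44}\Big(\frac{15+y}{15+6y}-\frac9{10}\Big)dy=\frac{25}{12}\log\frac{25}{22}-\frac14<0.0164 .
$$
Thus $m(u)<0.57632\,e^{0.0164}<0.5859$, and $q_1<0.4743/0.4141<1.146$. ∎

## 4. An identity for optimizers

In this section $u$ is an optimizer on $\mathbb R^N$ with $\|u\|=1$, and $q=q_N$. By Theorem A, $u$ is bounded and decays exponentially. In particular $|x|^2u$ and $u\log u^2$ belong to $L^2$.

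Let $F(b)=\langle u,g_b\rangle$. This function is smooth and tends to $0$ at infinity. It is not identically zero, since the Fourier transform of $g_0$ has no zeros. Hence
$$
B=\{b:F(b)^2=m(u)\}
$$
is nonempty and compact, and
$$
\nabla F=0\quad\text{on }B. \tag{3}
$$

The next lemma is essentially [DS, Lemma 5.1]. We include the proof because we need the exact form of $h$.

**Lemma 4.** *We have $u\in\Sigma^2$, and there is a probability measure $\nu$ on $B$ such that*
$$
-\Delta u-u\log u^2-(c_N+q)u=-qh,\qquad h=\int_BF(b)\,g_b\,d\nu(b). \tag{4}
$$

*Proof.* The functional $J(z)=D[z]-q\|z\|^2+q\,m(z)$ is nonnegative and vanishes at $u$. Fix $\varphi\in C_c^\infty$, and let $b_t$ attain $m(u+t\varphi)$. Then
$$
m(u+t\varphi)\le m(u)+2tF(b_t)\langle g_{b_t},\varphi\rangle+t^2\|\varphi\|^2 .
$$
As $t\downarrow0$ we have $\operatorname{dist}(b_t,B)\to0$, because $\langle u+t\varphi,g_b\rangle\to F(b)$ uniformly in $b$.

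The function $s^2\log s^2$ is $C^1$. Dividing $J(u+t\varphi)\ge0$ by $2qt$ and letting $t\downarrow0$ therefore gives
$$
\Lambda(\varphi):=-\frac1q\int\big(\nabla u\cdot\nabla\varphi-u\varphi\log u^2-(c_N+q)u\varphi\big)\le\max_{b\in B}\langle F(b)g_b,\varphi\rangle\le\|\varphi\| .
$$
So $\Lambda=\langle h,\cdot\rangle$ for some $h\in L^2$, and the inequality extends to all $\varphi\in L^2$.

By Hahn–Banach, $h$ lies in the closed convex hull of the compact set $\{F(b)g_b:b\in B\}$. It is therefore a barycentre, as in (4). Finally, (4) gives $\Delta u\in L^2$, so $u\in\Sigma^2$. ∎

For a bounded probability density $\rho$ on $\mathbb R^N$ and $w\in H^1$, set
$$
\mathcal E_\rho(w)=\int|\nabla w|^2-\int w^2\log\rho-c_N\|w\|^2\ \in(-\infty,+\infty],
$$
with the convention $0\log0=0$. Define
$$
V=\operatorname{span}\{u,\ (x_1+\partial_1)u,\dots,(x_N+\partial_N)u\}\subset\Sigma^1 .
$$

**Proposition 5.** *For every $w\in V$,*
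$$
\mathcal E_{u^2}(w)=q\|w\|^2-q\int_B\langle w,g_b\rangle^2d\nu(b)\ \le\ q\|w\|^2 .
$$

*Proof.* Write $w=Au$, where $A=\alpha+\xi\cdot(x+\nabla)$ with $\alpha\in\mathbb R$ and $\xi\in\mathbb R^N$. Let $A^*=\alpha+\xi\cdot(x-\nabla)$. We pair (4) with $A^*w\in L^2$ and compute each term.

*The Laplacian.* On smooth functions, $A(-\Delta)=-\Delta A+2\,\xi\cdot\nabla$. By density in $\Sigma^2$,
$$
\langle-\Delta u,A^*w\rangle=\|\nabla w\|^2+2\langle\xi\cdot\nabla u,w\rangle. \tag{5}
$$

*The nonlinearity.* For $0<\varepsilon\le1$, the function $u\log(u^2+\varepsilon)$ belongs to $\Sigma^1$, and
$$
A\big(u\log(u^2+\varepsilon)\big)=w\log(u^2+\varepsilon)+\frac{2u^2}{u^2+\varepsilon}\,\xi\cdot\nabla u .
$$
Pair this with $w$ and let $\varepsilon\downarrow0$. On the left, move $A$ onto $w$ and note that $u\log(u^2+\varepsilon)\to u\log u^2$ in $L^2$ by dominated convergence. The first term on the right converges monotonically. The second converges by dominated convergence, and $\nabla u=0$ a.e. on $\{u=0\}$. Hence $w^2\log u^2\in L^1$ and
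$$
\langle u\log u^2,A^*w\rangle=\int w^2\log u^2+2\langle\xi\cdot\nabla u,w\rangle. \tag{6}
$$

*The right-hand side.* We have
$$
Ag_b=(\alpha+\xi\cdot b)g_b,\qquad A^*g_b=(\alpha+\xi\cdot b)g_b+2\,\xi\cdot\nabla_bg_b .
$$
By (3), $\langle w,g_b\rangle=\langle u,A^*g_b\rangle=(\alpha+\xi\cdot b)F(b)$ for $b\in B$. Therefore
$$
\langle h,A^*w\rangle=\int_BF(b)(\alpha+\xi\cdot b)\langle g_b,w\rangle\,d\nu=\int_B\langle w,g_b\rangle^2d\nu. \tag{7}
$$

Finally, $\langle u,A^*w\rangle=\|w\|^2$. Insert this and (5)–(7) into (4). The terms $2\langle\xi\cdot\nabla u,w\rangle$ cancel, and the identity follows. ∎

**Lemma 6.** *Let $n=\dim V-1$. Then $1\le n\le N$, and after a rigid motion*
$$
u(x)=U(x_1,\dots,x_n)\,g_0(x_{n+1},\dots,x_N).
$$
*Moreover, $q_N=q_n$ and $U$ is an optimizer on $\mathbb R^n$.*

*Proof.* The kernel of $(\alpha,\xi)\mapsto\big(\alpha+\xi\cdot(x+\nabla)\big)u$ has dimension $N-n$. The projection $(\alpha,\xi)\mapsto\xi$ is injective on this kernel, because $u\neq0$.

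After a rotation, there are thus numbers $b_j$ with $(\partial_j+x_j-b_j)u=0$ for all $j>n$. This says that $u\exp\big(\frac12\sum_{j>n}(x_j-b_j)^2\big)$ does not depend on $x_{n+1},\dots,x_N$. A translation gives the factorization.

Since $u\notin\mathcal M$, we have $n\ge1$. The functions $U$ and $u$ have the same quotient, so $q_n\le q_N$. By (2), equality holds and $U$ is an optimizer. ∎

## 5. Dimension-free eigenvalue bounds

This section is independent of the stability problem.

**Proposition 7.** *Let $\rho$ be a bounded probability density on $\mathbb R^N$. Let $V\subset\Sigma^1$ be a subspace and $\lambda\in\mathbb R$ a number such that $\mathcal E_\rho(w)\le\lambda\|w\|^2$ for all $w\in V$.*

1. *If $\dim V\ge2$, then $\lambda>\log2$.*
2. *If $\dim V\ge3$, then $\lambda>0.94$.*
3. *If $\dim V\ge4$, then $\lambda>1.15$.*

*Proof.* Passing to a subspace, we assume $\dim V=n+1$ with $n\in\{1,2,3\}$.

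### Step 1: a balanced system

We claim that there is $\mathbf w=(w_1,\dots,w_n)\in V^n$ with
$$
\langle w_i,w_j\rangle=\frac{\delta_{ij}}n,\qquad\int|\mathbf w|\,\mathbf w\,dx=0. \tag{8}
$$
Let $\Phi=(\phi_0,\dots,\phi_n)$ be an orthonormal basis of $V$. For $p\in S^n$, put
$$
\Phi_p=\Phi-(p\cdot\Phi)p,\qquad X(p)=\int|\Phi_p|\,\Phi_p\,dx .
$$
Then $X$ is continuous, $X(p)\perp p$, and $X(-p)=X(p)$.

Suppose that $X$ has no zero. Then $X/|X|$ is homotopic to the identity through the maps $p\mapsto(\cos s)p+(\sin s)X(p)/|X(p)|$, so it has degree one. But an even self-map of $S^n$ has even degree: after an even smooth approximation, the preimages of a regular value come in antipodal pairs. This is a contradiction.

So $X(p)=0$ for some $p$. The coordinates of $\Phi_p/\sqrt n$ in an orthonormal basis of $p^\perp$ satisfy (8).

Write $W=|\mathbf w|$, and $\omega=\mathbf w/W$ where $W>0$. Then $W^2$ is a probability density. Let $\sigma$ be the law of $\omega$ under $W^2dx$. It is a probability measure on $S^{n-1}$, and (8) says that
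$$
\int\omega\,d\sigma=0,\qquad\int\omega\otimes\omega\,d\sigma=\frac1nI. \tag{9}
$$
Sum the hypothesis over $w_1,\dots,w_n$ and use Gibbs' inequality $\int W^2\log\rho\le\int W^2\log W^2$. This gives
$$
\lambda\ge\int|\nabla\mathbf w|^2-\int W^2\log W^2-c_N. \tag{10}
$$

### Step 2: the case n = 1

By (8), the positive and negative parts $w_\pm$ of $w_1$ satisfy $\|w_\pm\|^2=\frac12$. By (1), the right side of (10) equals
$$
D[w_+]+D[w_-]+\log2 .
$$
Each of $w_\pm$ is nonzero and vanishes on a set of positive measure, so neither lies in $\mathcal M$. Both deficits are therefore positive, and $\lambda>\log2$.

### Step 3: localization for n = 2, 3

Let $dy$ be the uniform probability measure on $S^{n-1}$. For $t\in[-1,1]$ define
$$
\chi(t)=2t_+\quad(n=2),\qquad\chi(t)=\sqrt8\,\Big(\frac{1+4t}5\Big)_+^2\quad(n=3),\qquad k=\chi^2 .
$$
For any unit vector $\omega$, with $t=y\cdot\omega$, we have
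$$
\int k(t)\,dy=1,\qquad\int(1-t^2)\chi'(t)^2dy=n-1, \tag{11}
$$
and
$$
\kappa:=\int k(t)\log k(t)\,dy=\begin{cases}1,&n=2,\\ \log8-\frac45,&n=3.\end{cases}
$$

For $n=2$, put $t=\cos\vartheta$. Then (11) is immediate, and the value of $\kappa$ follows from the Fourier series $\log(4\cos^2\vartheta)=2\cos2\vartheta-\cos4\vartheta+\cdots$.

For $n=3$, the variable $t$ is uniform on $[-1,1]$. The substitution $s=(1+4t)/5$ turns the three integrals into
$$
\int_0^15s^4ds,\qquad4\int_0^1s^2(1-s)(3+5s)\,ds,\qquad\int_0^15s^4\log(8s^4)\,ds,
$$
which have the stated values.

Let $G_y(\zeta)=|\zeta|\,\chi(y\cdot\zeta/|\zeta|)$ for $\zeta\in\mathbb R^n\setminus\{0\}$, and $G_y(0)=0$. This function is Lipschitz, so
$$
z_y:=G_y(\mathbf w)=W\chi(y\cdot\omega)\in\Sigma^1 .
$$
At a point with direction $\omega$, we have $\nabla G_y=\chi(t)\,\omega+\chi'(t)(y-t\omega)$. By (11) and symmetry about the axis $\omega$,
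$$
\int\nabla G_y\otimes\nabla G_y\,dy=\omega\otimes\omega+(I-\omega\otimes\omega)=I .
$$

The chain rule applies to $z_y$. For $n=2$ we simply have $z_y=2(y\cdot\mathbf w)_+$. For $n=3$, $G_y$ is $C^1$ away from the origin, and both $\nabla z_y$ and $\nabla\mathbf w$ vanish a.e. on $\{W=0\}$. By Fubini's theorem,
$$
\iint|\nabla z_y|^2dx\,dy=\int|\nabla\mathbf w|^2,\qquad\iint z_y^2\log z_y^2\,dx\,dy=\int W^2\log W^2+\kappa .
$$
Set
$$
r(y):=\|z_y\|^2=\int k(y\cdot\omega)\,d\sigma(\omega),\qquad\text{so that}\quad\int r\,dy=1 .
$$
Integrating $D[z_y]\ge0$ over $y$ and using (10), we obtain
$$
\lambda\ge\kappa-\int r\log r\,dy. \tag{12}
$$
It remains to bound the last integral using (9).

### Step 4: the case n = 2

By (9), $r(y)+r(-y)=4\int(y\cdot\omega)^2d\sigma=2$.

On $[-1,1]$ we have $4t_+^2\ge\frac49(t+1)(5t-1)$. Indeed, the right side is nonpositive for $t\le0$, and for $t\ge0$ the difference is $\frac{16}9(t-\frac12)^2$. Integrating against $\sigma$ gives $r\ge\frac23$, and hence also $r\le\frac43$.

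Pairing $y$ with $-y$ and using convexity,
$$
\int r\log r\,dy\le\tfrac13\log\tfrac23+\tfrac23\log\tfrac43<0.057 .
$$
By (12), $\lambda>0.94$.

### Step 5: the case n = 3

Let $f\in C^3[-1,1]$ with $f'''\ge0$. We claim that for every $y\in S^2$,
$$
\tfrac14f(-1)+\tfrac34f(\tfrac13)\ \le\ \int f(y\cdot\omega)\,d\sigma(\omega)\ \le\ \tfrac14f(1)+\tfrac34f(-\tfrac13). \tag{13}
$$
Let $P$ be the quadratic Hermite interpolant of $f$ at the nodes $-1,\frac13,\frac13$. Then
$$
f(t)-P(t)=\tfrac16f'''(\eta)(t+1)(t-\tfrac13)^2\ge0
$$
for some $\eta=\eta(t)$. By (9), $y\cdot\omega$ has mean $0$ and second moment $\frac13$. So does the measure with mass $\frac14$ at $-1$ and mass $\frac34$ at $\frac13$. Integrating $P$ proves the lower bound. Applying the lower bound to $-f(-t)$ and $-y$ proves the upper bound.

*A pointwise bound for $r$.* Taking $f=k$ in (13) gives
$$
r\ge6\,(7/15)^4>0.28. \tag{14}
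$$

*The variance of $r$.* Let $P_l$ be the Legendre polynomials, and put
$$
k_l=\frac12\int_{-1}^1kP_l\,dt=5\int_0^1s^4P_l\Big(\frac{5s-1}4\Big)ds,\qquad\beta_l=(2l+1)k_l^2 .
$$
Direct integration gives:

| $l$ | $0$ | $1$ | $2$ | $3$ | $4$ |
|---|---|---|---|---|---|
| $k_l$ | $1$ | $19/24$ | $109/224$ | $1583/7168$ | $16823/258048$ |
| $\beta_l$ | $1$ | $1.88020\ldots$ | $1.18393\ldots$ | $0.34140\ldots$ | $0.03825\ldots$ |

By Parseval's identity, $\sum_l\beta_l=\frac12\int_{-1}^1k^2\,dt=\frac{40}9$. Hence $\sum_{l\ge5}\beta_l<0.001$.

The addition theorem for spherical harmonics gives
$$
\int(r-1)^2dy=\sum_{l\ge1}\beta_l\sigma_l,\qquad\sigma_l:=\iint P_l(\omega\cdot\omega')\,d\sigma(\omega)\,d\sigma(\omega')\le1 .
$$
By (9), $\sigma_1=\sigma_2=0$.

The polynomial $f=\beta_3P_3+\beta_4P_4$ has $f'''=15\beta_3+105\beta_4t>0$ on $[-1,1]$, because $\beta_3>7\beta_4$. Also $P_3(-\frac13)=\frac{11}{27}$ and $P_4(-\frac13)=\frac1{81}$. The upper bound in (13), integrated over $y$ against $\sigma$, gives
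$$
\beta_3\sigma_3+\beta_4\sigma_4\le\tfrac59\beta_3+\tfrac7{27}\beta_4 .
$$
Thus
$$
\int(r-1)^2dy<\tfrac59\cdot0.342+\tfrac7{27}\cdot0.039+0.001<0.2016 .
$$
Since $\int r\,dy=1$, it follows that
$$
\int(r-1.28)^2dy<0.2016+0.28^2=0.28. \tag{15}
$$

*The entropy of $r$.* The function $x\log x$ has negative third derivative. On $[0.28,\infty)$ it therefore lies below its quadratic Hermite interpolant at the nodes $0.28,\,1.28,\,1.28$. That is,
$$
x\log x\le x\log1.28+(x-1.28)+C_0(x-1.28)^2,\qquad C_0=1-0.28\log\tfrac{32}7<0.575 .
$$
By (14) and (15),
$$
\int r\log r\,dy<\log1.28-0.28+0.575\cdot0.28<0.128 .
$$
Since $\kappa=\log8-\frac45>1.279$, inequality (12) gives $\lambda>1.15$. ∎

## 6. Proofs of the main results

Let $u$ be any normalized optimizer on $\mathbb R^N$; one exists by Theorem A. Let $V$ and $n=\dim V-1$ be as in Section 4. By Proposition 5, Proposition 7 applies with $\rho=u^2$ and $\lambda=q_N$.

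**Proof of Theorem 1(b).** Lemma 6 gives $\dim V\ge2$, so $q_N>\log2$. By (2) and Proposition 3, $q_N\le q_1<1.146$. ∎

**Proof of Theorem 1(a).** If $\dim V\ge4$, then $q_N>1.15$, which contradicts (b). Hence $n\in\{1,2\}$.

For $N\ge2$, Lemma 6 and (2) give $q_N=q_n\ge q_2\ge q_N$. Lemma 6 also shows that, after a rigid motion, $u$ is a function of $(x_1,x_2)$ times $g_0(x_3,\dots,x_N)$. That function has quotient $q_N=q_2$, so it is an optimizer on $\mathbb R^2$.

Conversely, an optimizer on $\mathbb R^2$ times $g_0(x_3,\dots,x_N)$ has quotient $q_2=q_N$. ∎

**Proof of Theorem 1(c).** Take $N=2$ and suppose $q_2<q_1$. Lemma 6 excludes $n=1$. So $\dim V=3$, and $q_2>0.94$. ∎

**Proof of Theorem 1(d).** Write (4) as $-\Delta u+f(u)=-qh$, where
$$
f(s)=-s\log s^2-(c_N+q)s .
$$
Define $\varepsilon>0$ by $-\log\varepsilon^2=c_N+q+3$. Then $f$ is odd and strictly increasing on $[-\varepsilon,\varepsilon]$.

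Choose $R_0$ with $B\subset\{|b|\le R_0\}$. Then $|h(x)|\le e^{-(|x|-R_0)^2/2}$ for $|x|\ge R_0$. Choose $R>R_0$ so large that $|u|\le\varepsilon/2$ on $\Omega=\{|x|>R\}$ and $qe^{-(R-R_0)^2/2}\le\varepsilon$.

On $\Omega$, the function $S=\varepsilon e^{-(|x|-R)^2/2}$ satisfies
$$
-\Delta S+f(S)=\Big(4+(N-1)\frac{|x|-R}{|x|}\Big)S\ \ge\ q|h| .
$$
Hence, for either sign,
$$
-\Delta(\pm u-S)+f(\pm u)-f(S)\le0\quad\text{in }\Omega .
$$
The function $\psi=(\pm u-S)_+$ vanishes near $\partial\Omega$ and belongs to $H^1_0(\Omega)$. Testing with it gives
$$
\int_\Omega|\nabla\psi|^2+\int_\Omega\big(f(\pm u)-f(S)\big)\psi\le0 .
$$
By the monotonicity of $f$, this forces $\psi=0$. So $|u|\le S$ on $\Omega$. Since $u$ is bounded, $|u(x)|\le Ce^{-|x|^2/2+C|x|}$ on $\mathbb R^N$. Undoing the scaling of Section 2 gives (d). ∎

**Proof of Corollary 2.** Put $u(x)=\sqrt{f(\sqrt2x)}\,g_0(x)$. Then $\|u\|=1$, and an integration by parts shows that $D[u]$ is the left side of the claimed inequality. By Cauchy–Schwarz,
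$$
\sup_E|\mu(E)-\gamma_{\sqrt2b}(E)|=\tfrac12\int|u^2-g_b^2|\le\tfrac12\|u-g_b\|\,\|u+g_b\|=\sqrt{1-\langle u,g_b\rangle^2}.
$$
Now apply $D[u]\ge(\log2)(1-m(u))$, which follows from Theorem 1(b). ∎

## References

[C] E. A. Carlen, *Superadditivity of Fisher's information and logarithmic Sobolev inequalities*, J. Funct. Anal. 101 (1991), 194–211.

[CW] L. Chen, B. Wang, *Attainment of the sharp stability constant of Beckner conformal log-Sobolev inequality*, arXiv:2610.18327.

[DEFFL] J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank, M. Loss, *Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence*, Camb. J. Math. (2025); arXiv:2209.08651.

[DGS] P. Delsarte, J. M. Goethals, J. J. Seidel, *Spherical codes and designs*, Geom. Dedicata 6 (1977), 363–388.

[DS] S. Dovetta, E. Serra, *Existence of optimizers for the sharp stability constant in the logarithmic Sobolev inequality*, arXiv:2606.23225.

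[F] R. L. Frank, *Minimizing Schrödinger eigenvalues for confining potentials*, arXiv:2407.15103.

[G] L. Gross, *Logarithmic Sobolev inequalities*, Amer. J. Math. 97 (1975), 1061–1083.

[K] T. König, *Stability for the Sobolev inequality: existence of a minimizer*, arXiv:2211.14185.

[PWW] J. W. Peteranderl, J. Wei, Y. Wu, *On König's non-existence conjecture for the one-dimensional fractional Bianchi–Egnell inequality*, arXiv:2611.20394.
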